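# A short proof of well-posedness and smoothing for the fifth-order KP-II equation on the half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdoğan, Gürel and Tzirakis proved local well-posedness and nonlinear smoothing for the fifth-order KP-II equation on the upper half-plane in $H^s$, for $0<s<\frac52$, $s\ne\frac12$. We give a short, self-contained proof of both results in their full range. The proof also gives uniqueness, which they left open, and well-posedness at $s=0$.

## 1. The result

Let $U=\{(x,y)\in\mathbb R^2:y>0\}$. We study
$$
\partial_x(u_t-\partial_x^5u+uu_x)+u_{yy}=0\ \text{ in }U\times(0,T),\qquad u|_{t=0}=g,\qquad u|_{y=0}=h. \tag{1}
$$
Write $\langle z\rangle=(1+|z|^2)^{1/2}$. The boundary space of [EGT] has the norm
$$
\|f\|_{\mathcal H^s}^2=\iint\langle\xi^2+|\xi\tau-\xi^6|\rangle^{s}\,\frac{|\xi\tau-\xi^6|^{1/2}}{|\xi|}\,|\hat f(\xi,\tau)|^2\,d\xi\,d\tau .
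$$
For $s>\frac12$, Cauchy–Schwarz in $\tau$ gives $\mathcal H^s\subset C_tL^2_x$. Let $\mathcal H^s(I)$ be the space of restrictions to $t\in I$, with the quotient norm, and put
$$
E^s_T=C([0,T];H^s(U))\cap C_b([0,\infty)_y;\mathcal H^s(0,T)),\qquad a_*(s)=\min\Big(\frac13,\ \frac{2s}3,\ \frac32-\frac{3s}5\Big).
$$

**Theorem 1.** *Let $s\in(0,\frac52)\setminus\{\frac12\}$, $g\in H^s(U)$ and $h\in\mathcal H^s(0,\infty)$. If $s>\frac12$, assume $g|_{y=0}=h|_{t=0}$. There is $T>0$, depending only on $s$ and an upper bound for the norms of the data, such that the following hold.*

*(a) Problem (1) has a distributional solution $u\in E^s_T$. The map $(g,h)\mapsto u\in E_T^s$ is Lipschitz on the data obeying that bound.*

*(b) If $u_{\rm lin}$ solves the linear problem with the same data, then $u-u_{\rm lin}\in E_T^{s+a}$ for all $0\le a<a_*(s)$.*

*(c) For some $b'=b'(s)<\frac12$, $u$ is the only solution in $E^s_T$ that is the restriction of an element of the Bourgain space $X^{s,b'}$.*

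### Previous results

Parts (a) and (b) contain Theorems 1.2 and 1.3 of Erdoğan, Gürel and Tzirakis [EGT]. To my knowledge theirs is the best result for (1), and its only proof. They leave open whether the solution depends on the chosen extension of the data. Part (c) shows that it does not.

On the whole plane, well-posedness is known at lower, anisotropic regularity [ST, ILM, H]. We do not use those results.

### What is new

The main contribution is the proof. As in [EGT], and earlier in [CK, BSZ], we correct a whole-space solution by a boundary operator. We then contract in $X^{s,b}$ with $b<\frac12$. Three changes remove most of the work.

1. **We solve for $e^{-t}u$.** The Duhamel and boundary operators become single causal Fourier multipliers. One elementary integral and the energy identity then replace the decompositions and Schur tests of [EGT, Propositions 3.1–3.5]. Exponential weights are classical for hyperbolic boundary problems [K]. The point here is their use with Bourgain norms.

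2. **The trace of a product is the product of the traces.** We estimate the boundary trace of the Duhamel term in a norm that is $L^1$ in the transverse frequency. The transverse frequencies then decouple, leaving a one-dimensional integral with four short cases. This replaces [EGT, Theorem 4.2], whose proof treats about twenty regions.

3. **The interior bilinear estimate needs only two regions.** In one we combine the resonance identity [B] with an $L^4$ bound, as in the whole-plane theory [ST, H]. In the other, a single computation, based on the low-frequency argument of [EGT], covers all interactions.

No dispersive, trace or bilinear estimate for the KP equation is quoted.

## 2. Notation and tools

Let $(\xi,\eta,\tau)$ be dual to $(x,y,t)$, and set
$$
\zeta=(\xi,\eta),\qquad \lambda=\tau-\xi^5,\qquad \mu=\lambda+\frac{\eta^2}{\xi},\qquad k=(|\xi|\langle\lambda\rangle)^{1/2},\qquad w_s=(\langle\xi\rangle+k)^s\Big(\frac k{|\xi|}\Big)^{1/2}.
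$$
For functions $v,F$ of $(x,y,t)$ and $f$ of $(x,t)$, define
$$
\|v\|_{X^{s,b}}=\|\langle\zeta\rangle^s\langle\mu\rangle^b\hat v\|_{L^2},\qquad
\|f\|_{Z^s}=\|w_s\hat f\|_{L^2},\qquad
\|F\|_{Y^s}=\Big\|w_s\int\frac{|\hat F|}{\langle\mu\rangle}\,d\eta\Big\|_{L^2_{\xi,\tau}}.
$$
Let $W(t)$ be the free group, with symbol $e^{it(\xi^5-\eta^2/\xi)}$. All the solution operators below preserve real-valuedness.

We use three textbook facts. For the first two, see [LM, Chapter 1].

- **(F1)** Multiplication by the indicator of an interval is bounded on $H^\alpha(\mathbb R)$ for $0\le\alpha<\frac12$, uniformly in the interval. If $\frac12<\alpha<\frac32$ and $f(0)=0$, then $\|1_{t>0}f\|_{H^\alpha}\lesssim\|f\|_{H^\alpha}$.
- **(F2)** The spaces $H^s(U)$, $s\ge0$, form a complex interpolation scale. So do weighted $L^2$ spaces such as $Z^s$.
- **(F3)** (Paley–Wiener.) A Fourier multiplier on $H^\alpha(\mathbb R)$ that is bounded and holomorphic in $\operatorname{Im}\tau<0$ preserves vanishing for $t<0$.

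The $X^{s,b}$ norm is a constant multiple of $\|W(-t)v\|_{H^b_tH^s}$. Hence $X^{s,b}$ is stable under multiplication by $C_c^\infty(\mathbb R_t)$, and it embeds in $C_b(\mathbb R;H^s)$ when $b>\frac12$. Also, for an interval $I$,
$$
\|1_I(t)v\|_{X^{s,b}}\lesssim|I|^{b'-b}\|v\|_{X^{s,b'}}\qquad(0\le b\le b'<\tfrac12). \tag{2}
$$
To see this, interpolate (F1) with the Hölder–Sobolev bound $\|1_If\|_{L^2}\lesssim|I|^{b'}\|f\|_{H^{b'}}$.

For $0\le\alpha<1$, $\alpha+\beta>1$ and $\beta\ne1$, we have
$$
\int_{\mathbb R}|z-c|^{-\alpha}\langle z\rangle^{-\beta}\,dz\lesssim\langle c\rangle^{1-\alpha-\min(\beta,1)}. \tag{3}
$$
This is clear for $|c|\le1$. For $|c|>1$, rescale if $\beta<1$, and split at $|z-c|=|c|/2$ if $\beta>1$. Substituting $z=\eta^2/|\xi|$ and taking $\alpha=\frac12$ gives our basic integral:
$$
\int_{\mathbb R}\langle\mu\rangle^{-\beta}\,d\eta\lesssim
\begin{cases}k\langle\lambda\rangle^{-1}=|\xi|/k,&\beta>1,\\ k\langle\lambda\rangle^{-\beta},&\frac12<\beta<1.\end{cases} \tag{4}
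$$
Finally, Cauchy–Schwarz gives, in any dimension,
$$
\Big\|\int K(z,z_1)f_1(z_1)f_2(z-z_1)\,dz_1\Big\|_{L^2_z}^2\le\Big(\sup_z\int|K|^2\,dz_1\Big)\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2. \tag{5}
$$

## 3. The linear problem

For $v=e^{-t}u$, the equation becomes
$$
Pv=-\tfrac12e^t\partial_x^2(v^2),\qquad P=\partial_x(\partial_t+1-\partial_x^5)+\partial_y^2. \tag{6}
$$
The symbol of $P$ is $i\xi(1+i\mu)=-(\eta^2+r^2)$, where
$$
r=\sqrt{\xi(\lambda-i)},\qquad \operatorname{Re}r>0,\qquad |r|=k.
$$
In this section $0\le\sigma\le3$ and $0\le b,b'<\frac12$. Let $S^{\sigma,b}$ be the space of $v\in X^{\sigma,b}$ whose restriction to $y>0$ lies in
$$
C_b(\mathbb R_t;H^\sigma(U))\cap C_b([0,\infty)_y;Z^\sigma).
$$
Its norm is the sum of the three norms.

**Lemma 2 (time cutoffs).** *For $\psi\in C_c^\infty(\mathbb R_t)$,*
$$\|\psi f\|_{Z^\sigma}\lesssim\|f\|_{\mathcal H^\sigma}\lesssim\|f\|_{Z^\sigma}.$$
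*Moreover, $\|1_{t>0}f\|_{Z^\sigma}\lesssim\|f\|_{Z^\sigma}$ if $\sigma<\frac12$, or if $\frac12<\sigma<\frac52$ and $f|_{t=0}=0$.*

*Proof.* As in [A] for the Schrödinger equation, put $f_\xi(t)=e^{-it\xi^5}\mathcal F_xf(\xi,t)$. Then
$$
\|f\|_{Z^\sigma}^2\approx\int|\xi|^{-1/2}\Big(\langle\xi\rangle^{2\sigma}\|f_\xi\|_{H^{1/4}}^2+|\xi|^\sigma\|f_\xi\|^2_{H^{\sigma/2+1/4}}\Big)\,d\xi .
$$
So multiplication by $\psi$ is bounded on $Z^\sigma$, and the last claim follows from (F1).

The $\mathcal H^\sigma$ norm is equivalent to the same expression with homogeneous Sobolev norms. It is therefore dominated by the $Z^\sigma$ norm, and the two are equivalent on the part of $f$ with $|\lambda|\ge1$. On the part with $|\lambda|<1$, use $|\xi|^\sigma\le\langle\xi\rangle^{2\sigma}$ and, for any $\alpha$,
$$
\|\psi f_\xi\|_{H^\alpha}\lesssim\|\widehat{f_\xi}\|_{L^1}\lesssim\|f_\xi\|_{\dot H^{1/4}}.\qquad\square
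$$

In particular, $v\mapsto e^tv$ is bounded from $S^{\sigma,b}$ to $E^\sigma_T$ for $T\le1$.

Fix a smooth real function $\rho$ with $\rho=1$ on $[0,\infty)$ and $\rho=0$ on $(-\infty,-1]$. Define the boundary operator $B$ by
$$
\mathcal F_{x,t}(Bf)(\xi,y,\tau)=\rho(ky)\,e^{-ry}\hat f(\xi,\tau).
$$
As in [EGT], the cutoff only serves to extend the solution to $y<0$.

**Lemma 3 (boundary operator).** *The map $B:Z^\sigma\to S^{\sigma,b}$ is bounded. We have $PBf=0$ for $y>0$, and $Bf|_{y=0}=f$. If $f=0$ for $t<0$, then $Bf|_{t=0}=0$ in $U$.*

*Proof.* The equation and the boundary value are immediate. Since $|e^{-ry}|\le1$ for $y\ge0$, dominated convergence gives the claim in $C_b([0,\infty);Z^\sigma)$.

*The Bourgain norm.* Let $m(y)=\rho(ky)e^{-ry}$. Then $(\partial_y+r)m=k\phi(ky)$, where $\phi(z)=\rho'(z)e^{-zr/k}$. Since $|r/k|=1$, the functions $\phi$ form a bounded set of Schwartz functions. Using $|r^2+\eta^2|=|\xi|\langle\mu\rangle$, we get
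$$
|\hat m(\eta)|=\frac{|r-i\eta|\,|\hat\phi(\eta/k)|}{|\xi|\langle\mu\rangle}\lesssim\frac{k}{|\xi|\langle\mu\rangle}\langle\eta/k\rangle^{-\sigma}.
$$
Now $\langle\zeta\rangle\le(\langle\xi\rangle+k)\langle\eta/k\rangle$, so (4) gives
$$
\int\langle\zeta\rangle^{2\sigma}\langle\mu\rangle^{2b}|\hat m|^2\,d\eta\lesssim(\langle\xi\rangle+k)^{2\sigma}\frac{k^2}{\xi^2}\int\langle\mu\rangle^{2b-2}\,d\eta\lesssim w_\sigma^2 .
$$
This is the $X^{\sigma,b}$ bound.

*The energy norm.* By density, assume $\hat f\in C_c^\infty(\{\xi\ne0\})$. For fixed $\xi$, the function $V=\mathcal F_xBf$ is smooth and rapidly decreasing in $(y,t)$ for $y\ge0$. It solves $V_t+V-i\xi^5V=\frac i\xi V_{yy}$, so
$$
\Big(\frac d{dt}+2\Big)\int_0^\infty|V|^2\,dy=\frac2\xi\operatorname{Im}(V_y\overline V)\big|_{y=0}.
$$
Integrate over $t<t_0$ and over $\xi$. The time Fourier transform of $V_y|_{y=0}$ is $-r\hat f$. Plancherel's theorem and Lemma 2, translated in time, therefore give
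$$
\|Bf(t_0)\|_{L^2(U)}^2\lesssim\iint\frac k{|\xi|}\,|\hat f|\,\big|\widehat{1_{t<t_0}f}\big|\,d\xi\,d\tau\lesssim\|f\|_{Z^0}^2 .
$$
In $y>0$, applying $\partial_x$ or $\partial_y$ to $Bf$ multiplies $\hat f$ by $i\xi$ or $-r$. Thus $\|Bf(t_0)\|_{H^\sigma(U)}\lesssim\|f\|_{Z^\sigma}$ for $\sigma=0$ and $\sigma=3$, and by (F2) for all $\sigma$ in between. Continuity in $t_0$ follows by density.

*Causality.* For $\operatorname{Im}\tau\le0$ and $\xi\neq0$, the number $\xi(\lambda-i)$ is not real. So $r$ extends holomorphically to the lower half-plane with $\operatorname{Re}r>0$. If $f=0$ for $t<0$, then (F3) shows that $Bf=0$ in $U$ for $t<0$. By continuity this also holds at $t=0$. $\square$

Define the Duhamel operators on the plane and on the half-plane by
$$
\widehat{GF}=\frac{\hat F}{1+i\mu},\qquad DF=GF-B(GF|_{y=0}).
$$
Cauchy–Schwarz in $\eta$ and (4) give
$$
\|F\|_{Y^\sigma}\lesssim\|(\langle\xi\rangle+k)^\sigma\langle\mu\rangle^{-b}\hat F\|_{L^2}. \tag{7}
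$$

**Lemma 4 (forcing and initial data).** *For $\psi\in C_c^\infty(\mathbb R_t)$,*
$$
\|DF\|_{S^{\sigma,b'}}\lesssim\|F\|_{X^{\sigma,-b}}+\|F\|_{Y^\sigma},\qquad \|\psi Wg\|_{S^{\sigma,b'}}\lesssim\|g\|_{H^\sigma(\mathbb R^2)}.
$$
*We have $PDF=\partial_xF$ for $y>0$, and $DF|_{y=0}=0$. If $F=0$ for $t<0$, then $DF|_{t=0}=0$ in $U$.*

*Proof.* Clearly $PGF=\partial_xF$. The operator $G$ maps $X^{\sigma,-b}$ to $X^{\sigma,1-b}\subset X^{\sigma,b'}\cap C_b(\mathbb R_t;H^\sigma)$. By Fourier inversion in $\eta$ and dominated convergence, it maps $Y^\sigma$ to $C_b(\mathbb R_y;Z^\sigma)$. By (F3), it preserves vanishing for $t<0$. Lemma 3 now gives all the claims about $D$.

Next, $\psi Wg=GF$ with $\hat F=(1+i\mu)\hat\psi(\mu)\hat g(\zeta)$. Since $k^2\le|\xi|\langle\mu\rangle+\eta^2$, we have $\langle\xi\rangle+k\lesssim\langle\zeta\rangle\langle\mu\rangle^{1/2}$. So (7) and the decay of $\hat\psi$ give $\|F\|_{X^{\sigma,-b}}+\|F\|_{Y^\sigma}\lesssim\|g\|_{H^\sigma}$. $\square$

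## 4. The bilinear estimates

**Proposition 5.** *Let $0<s<\frac52$, $0\le a<a_*(s)$ and $\sigma=s+a$. For all $b<\frac12$ sufficiently close to $\frac12$,*
$$
\|\partial_x(v_1v_2)\|_{X^{\sigma,-b}}\lesssim\|v_1\|_{X^{s,b}}\|v_2\|_{X^{s,b}}, \tag{8}
$$
$$
\|\partial_x(v_1v_2)\|_{Y^\sigma}\lesssim\|v_1\|_{X^{s,b}}\|v_2\|_{X^{s,b}}. \tag{9}
$$

Write $p=4b-1=1-\varepsilon$, so that $\varepsilon>0$ may be taken as small as we like. Subscripts $1,2$ refer to the frequencies of $v_1,v_2$, which add up to $(\xi,\eta,\tau)$. Put
$$
n=\min(|\xi_1|,|\xi_2|),\qquad N=\max(|\xi_1|,|\xi_2|),\qquad \eta_*=\xi_1\eta/\xi,
$$
$$
\nu=\xi^5-\xi_1^5-\xi_2^5=5\xi\xi_1\xi_2(\xi_1^2+\xi_1\xi_2+\xi_2^2),\qquad R=(\nu\xi_1\xi_2/\xi)^{1/2}.
$$
Then $|\xi|\le2N$, $|\nu|\approx|\xi|nN^3$ and $R\approx nN^2$. Direct calculation gives $\lambda_1+\lambda_2=\lambda+\nu$ and the resonance identity
$$
\Omega:=\mu_1+\mu_2-\mu=\nu+\frac{\xi}{\xi_1\xi_2}(\eta_1-\eta_*)^2=\nu\,\Big\langle\frac{\eta_1-\eta_*}R\Big\rangle^2. \tag{10}
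$$

For fixed $\xi$, regard $\nu$ as a function of $\xi_1$. Uniformly in $c\in\mathbb R$,
$$
\int_{\xi_1\xi_2>0}|c+\nu|^{-\gamma}\,d\xi_1\lesssim|\xi|^{1-5\gamma}\qquad(0\le\gamma<\tfrac12). \tag{11}
$$
Indeed, scaling reduces this to $\xi=1$ and $0<\xi_1<1$. There $\nu''=-20(\xi_1^3+\xi_2^3)\le-5$, so the set $\{|c+\nu|\le z\}$ has measure $O(z^{1/2})$.

We also need an $L^4$ bound. It is a form of the known Strichartz estimate (see [BS, H]), and (11) gives a quick proof.

**Lemma 6.** *If $b_1>\frac12$, then $\|v\|_{L^4(\mathbb R^3)}\lesssim\|v\|_{X^{0,b_1}}$.*

*Proof.* By splitting $v$ and conjugating, we may assume that $\hat v$ is supported in $\xi>0$. Apply (5) to $\|v^2\|_{L^2}$. Integrating $\langle\mu_1\rangle^{-2b_1}\langle\mu_2\rangle^{-2b_1}$ in $\tau_1$ gives $O(\langle\mu+\Omega\rangle^{-2b_1})$. By (10), (4) and (11),
$$
\int_0^\xi\!\!\int\langle\mu+\Omega\rangle^{-2b_1}d\eta_1\,d\xi_1\lesssim\int_0^\xi\Big(\frac{\xi_1\xi_2}{\xi\langle\mu+\nu\rangle}\Big)^{1/2}d\xi_1\le\xi^{1/2}\int_0^\xi|\mu+\nu|^{-3/10}d\xi_1\lesssim1.\qquad\square
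$$

### Proof of (8)

Choose $\theta$ with $\frac32a<\theta<\min(s,\frac12)$. We have $\langle\zeta\rangle^s\lesssim\langle\zeta_1\rangle^s+\langle\zeta_2\rangle^s$. By symmetry, it suffices to show that the bilinear operator in (5) with kernel
$$
K=\frac{|\xi|\langle\zeta\rangle^a}{\langle\eta_1\rangle^\theta\,\langle\mu\rangle^b\langle\mu_1\rangle^b\langle\mu_2\rangle^b}
$$
is bounded from $L^2\times L^2$ to $L^2$.

**Region 1: $\min(n,|\xi|)\ge1$.** Let $M\ge M'\ge M''$ be the numbers $\langle\mu\rangle,\langle\mu_1\rangle,\langle\mu_2\rangle$ in decreasing order. Since $n+|\xi|\ge N$, we have $M\gtrsim|\Omega|\ge|\nu|\gtrsim N^4$. By (10),
$$
|\eta|=\Big|\frac{\xi\eta_*}{\xi_1}\Big|\le\Big|\frac{\xi\eta_1}{\xi_1}\Big|+\Big|\frac{\xi\xi_2\Omega}{\xi_1}\Big|^{1/2}\lesssim NM^{1/2}\langle\eta_1\rangle .
$$
Hence $|\xi|\langle\zeta\rangle^a\langle\eta_1\rangle^{-\theta}\lesssim N^{1+a}M^{a/2}\lesssim M^{(1+3a)/4}$. Because $a<\frac13$, for $b$ close to $\frac12$ we obtain
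$$
K\lesssim(M'M'')^{-b_1},\qquad b_1=b+\tfrac12\big(b-\tfrac{1+3a}4\big)>\tfrac12 .
$$
Pair the operator with a third $L^2$ function, taking all three functions nonnegative. Bound $K$ by the sum over the three possible choices of the pair $M',M''$. Plancherel's theorem, Hölder's inequality in $L^2\times L^4\times L^4$ and Lemma 6 bound each term.

**Region 2: $\min(n,|\xi|)<1$.** We use (5). By (3) and $p\le2b$,
$$
\int(\langle\mu\rangle\langle\mu_1\rangle\langle\mu_2\rangle)^{-2b}\,d\tau_1\lesssim\langle\mu\rangle^{-2b}\langle\mu+\Omega\rangle^{-p}\lesssim|\Omega|^{-p}.
$$
Substitute $\eta_1=\eta_*+Rz$. Since $2\theta<1<2p$, (10) and (3) give
$$
\iint K^2\,d\tau_1\,d\eta_1\lesssim\frac{\xi^2\langle\zeta\rangle^{2a}R}{|\nu|^p}\int\frac{dz}{\langle\eta_*+Rz\rangle^{2\theta}\langle z\rangle^{2p}}\lesssim\frac{|\xi|N^{5\varepsilon-1}\langle\zeta\rangle^{2a}}{(1+R+|\eta_*|)^{2\theta}}. \tag{12}
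$$
Let $\Lambda=1+N^2+|\eta|/N$. Then
$$
1+R+|\eta_*|\gtrsim\min(n,1)\,\Lambda,\qquad \Lambda\ge\langle N\rangle^2,\qquad \Lambda\gtrsim\langle\zeta\rangle^{2/3}.
$$
The last bound uses $|\eta|^{2/3}=(N^2)^{1/3}(|\eta|/N)^{2/3}$. If $3\varepsilon\le2\theta-3a$, it follows that (12) is at most a constant times
$$
\frac{|\xi|}N\,\langle N\rangle^{-\varepsilon}\min(n,1)^{-2\theta}.
$$
This is $O(n^{-2\theta})$ where $n<1$, and $O(\langle\xi_1\rangle^{-1-\varepsilon})$ where $|\xi|<1\le n$. Its integral in $\xi_1$ is therefore uniformly bounded. $\square$

### Proof of (9)

Let $F=\partial_x(v_1v_2)$. The part of $\hat F$ where $k\le2\langle\zeta\rangle$ is controlled by (7) and (8). On the remaining set, $k\ge1$ and $\eta^2/|\xi|\le\langle\lambda\rangle/4$, so $\langle\mu\rangle\approx\langle\lambda\rangle=k^2/|\xi|$. It remains to bound
$$
\Big\||\xi|^{1/2}k^{\sigma-3/2}\int_{2\langle\zeta\rangle<k}|\hat F|\,d\eta\Big\|_{L^2_{\xi,\tau}}. \tag{13}
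$$

**Step 1: $s>\frac12$.** Put $V_j(\xi,\tau)=\int|\hat v_j|\,d\eta$. Then
$$\int|\hat F|\,d\eta\lesssim|\xi|\,V_1*V_2,$$
where the convolution is in $(\xi,\tau)$ only. By Cauchy–Schwarz, $V_j\le J^{1/2}f_j$, where $\|f_j\|_{L^2}=\|v_j\|_{X^{s,b}}$ and
$$
J(\xi,\tau)=\int\langle\zeta\rangle^{-2s}\langle\mu\rangle^{-2b}\,d\eta\lesssim\langle\xi\rangle^{1-2s-\beta}\langle\lambda\rangle^{\beta-2b}\qquad\text{for }\beta\in\{0,\tfrac12\}. \tag{14}
$$
For $\beta=\frac12$ this bound follows directly from (4). For $\beta=0$, split the integral. On $|\eta|\le k/2$, use $\langle\mu\rangle\approx\langle\lambda\rangle$. On $|\eta|>k/2$, use (4) and $k\langle\zeta\rangle^{-2s}\lesssim\langle\xi\rangle^{1-2s}$.

By (5), it suffices to show that $|\xi|^3k^{2\sigma-3}(J*J)\lesssim1$ for $k\ge1$. Apply (14) to both factors, with $\beta=0$ for the one of smaller $|\xi_j|$, and integrate in $\tau_1$ using (3). We are left to prove
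$$
\int\min(A_0,A_{1/2})\,d\xi_1\lesssim1,\qquad A_\beta=|\xi|^3k^{2\sigma-3}\langle n\rangle^{1-2s}\langle N\rangle^{1-2s-\beta}\langle\lambda+\nu\rangle^{\beta-p}.
$$

Set $q=\max(\sigma-\frac32,0)$ and $\delta=2s-5q$. The hypotheses $s>\frac12$, $a<\frac13$ and $3s+5a<\frac{15}2$ imply
$$
q<1,\qquad q\le2s-1,\qquad 0<\delta<5,\qquad s+3a=\tfrac13(3s+5a)+\tfrac43a<3 .
$$
Take $\varepsilon$ so small that $q\le p$ and $5\varepsilon<\min(\delta,\,6-2s-6a)$. Since $k\ge1$, we have $k^{2\sigma-3}\le|\xi|^q\langle\lambda\rangle^q$. For $N\ge1$ we also have $\langle\nu\rangle\lesssim\langle n\rangle N^4$, and hence
$$
A_0\lesssim|\xi|N^{3-\delta}\,\frac{\langle\lambda\rangle^q}{\langle\nu\rangle^q\langle\lambda+\nu\rangle^p}\qquad(N\ge1). \tag{15}
$$
We split the $\xi_1$-integral into four parts.

*(i) $N<1$.* Here $|\xi|,|\nu|\lesssim1$, so $A_0\lesssim\langle\lambda\rangle^{q-p}\le1$. This set has measure at most $2$.

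*(ii) $N\ge1$ and $|\lambda+\nu|\ge|\lambda|/2$.* Here $\langle\lambda+\nu\rangle\gtrsim\langle\lambda\rangle+\langle\nu\rangle$. By (15),
$$
A_0\lesssim|\xi|N^{3-\delta}|\nu|^{-p}\lesssim n^{\varepsilon-1}\langle n\rangle^{4\varepsilon-\delta}.
$$
This is integrable because $5\varepsilon<\delta$.

In the two remaining parts $N\ge1$ and $|\lambda+\nu|<|\lambda|/2$, so $\langle\lambda\rangle\approx\langle\nu\rangle$.

*(iii) $|\xi_1-\xi_2|\ge N/2$.* The derivative $\nu'=5\xi(\xi_2-\xi_1)(\xi_1^2+\xi_2^2)$ has size $|\xi|N^3$. By (15) and $\langle\nu\rangle\lesssim N^5$,
$$
A_0\lesssim|\nu'|\,\langle\nu\rangle^{-\delta/5}\langle\lambda+\nu\rangle^{-p}.
$$
The function $\nu$ is monotone on each side of $\xi/2$. Change variables to $\nu$ and apply (3), noting that $p+\delta/5>1$.

*(iv) $|\xi_1-\xi_2|<N/2$.* Here $\xi_1\xi_2>0$, $n\approx|\xi|\approx N$ and $k\approx|\xi|^3$. By (11), the integral of $A_{1/2}$ over this part is at most a constant times
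$$
|\xi|^{6\sigma-4s-9/2}\int_{\xi_1\xi_2>0}|\lambda+\nu|^{\varepsilon-1/2}\,d\xi_1\lesssim|\xi|^{2s+6a-6+5\varepsilon}\lesssim1 .
$$

This proves (9) for $s>\frac12$.

**Step 2: $s<\frac12$ and $a=0$.** Cauchy–Schwarz in $\eta$ bounds (13) by a constant times $\|F\|_{X^{s,-b}}$, because
$$
|\xi|\,k^{2s-3}\langle\lambda\rangle\int_{|\eta|<k}|\eta|^{-2s}\,d\eta\approx1 .
$$
Now apply (8).

**Step 3: the remaining exponents.** By duality, (9) is equivalent to the boundedness, on nonnegative $L^2$ functions, of a trilinear form with kernel
$$
|\xi|\,w_{s+a}\,\langle\mu\rangle^{-1}\prod_{j=1,2}\langle\zeta_j\rangle^{-s}\langle\mu_j\rangle^{-b}.
$$
This kernel decreases in $b$, and its logarithm is affine in $(s,a)$. By Hölder's inequality, the set of $(s,a)$ for which (9) holds with some $b<\frac12$ is convex.

Let $0<s\le\frac12$ and $0\le a<\frac{2s}3$. For small $s_0>0$, the line through $(s_0,0)$ and $(s,a)$ has slope less than $\frac23$. It therefore contains a point $(s_1,a_1)$ with $\frac12<s_1<1$ and $0\le a_1<\frac13=a_*(s_1)$. Step 2 covers $(s_0,0)$ and Step 1 covers $(s_1,a_1)$. Convexity gives (9) at $(s,a)$. $\square$

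## 5. Proof of Theorem 1

**The linear solution.** Let $\tilde g\in H^s(\mathbb R^2)$ and $\tilde h\in\mathcal H^s$ be the extensions of least norm. They depend linearly on the data. Choose a real $\psi\in C_c^\infty(\mathbb R)$ equal to $e^{-t}$ on $[0,1]$, and set
$$
f=\psi\tilde h-(\psi W\tilde g)|_{y=0},\qquad v_0=\psi W\tilde g+B(1_{t>0}f).
$$
For $s>\frac12$, the compatibility condition says exactly that $f|_{t=0}=0$. Lemmas 2–4 give
$$
\|v_0\|_{S^{s,b}}\lesssim\|g\|_{H^s(U)}+\|h\|_{\mathcal H^s(0,\infty)}\qquad\text{for every }0\le b<\tfrac12 .
$$
They also show that $u_{\rm lin}=e^tv_0$ solves the linear problem with data $(g,h)$ for $0<t<1$.

The linear problem has at most one solution in $E_T^0$. To see this, let $u\in E^0_T$ be a solution with zero data. For $\phi\in C_c^\infty(\mathbb R\times(0,T))$, let $m(y)$ be the pairing of $u(\cdot,y,\cdot)$ with $\phi$. Then $m(0)=0$, and the equation shows that $m\in C^2([0,\infty))$. So the second derivative of the odd extension of $m$ is the odd extension of $m''$.

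It follows that the odd extension $u^o\in C([0,T];L^2(\mathbb R^2))$ solves the linear equation on the whole plane. Taking the spatial Fourier transform shows that $W(-t)u^o(t)$ is constant, hence zero.

**Proof of (a).** Fix $b<b'<\frac12$ such that Proposition 5 holds for $b$ with $a=0$. For an interval $I\subset[0,1]$, put $\chi_I=e^{t/2}1_I(t)$ and
$$
Q_I(v_1,v_2)=-\tfrac12D\,\partial_x(\chi_Iv_1\cdot\chi_Iv_2).
$$
Lemma 4, Proposition 5 and (2) give
$$
\|Q_I(v_1,v_2)\|_{S^{s,b'}}\le C|I|^{2(b'-b)}\|v_1\|_{X^{s,b'}}\|v_2\|_{X^{s,b'}}. \tag{16}
$$
By Lemma 4, $Q_I(v_1,v_2)$ has zero initial and boundary values, and
$$PQ_I(v_1,v_2)=-\tfrac12e^t1_I\,\partial_x^2(v_1v_2)\qquad\text{for }y>0.$$

Suppose $\|v_0\|_{S^{s,b'}}\le L$, and choose $T\le1$ with $8CLT^{2(b'-b)}\le1$. By (16), the map
$$
v\mapsto v_0+Q_{[0,T]}(v,v)
$$
sends the ball of radius $2L$ in $S^{s,b'}$ to itself, with Lipschitz constant at most $\frac12$. Its fixed point $v$ is a Lipschitz function of $v_0$, and it solves (6) in $U\times(0,T)$. Thus $u=e^tv\in E^s_T$ has the properties claimed in (a).

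**Proof of (b).** The exponent $b'<\frac12$ in Lemma 4 is arbitrary. So the fixed point equation shows that $v\in X^{s,b''}$ for every $b''<\frac12$. By (2), the same holds for $\chi_{[0,T]}v$. Proposition 5 therefore applies for every $0\le a<a_*(s)$, with no change in $T$. Lemma 4 with $\sigma=s+a$ gives
$$
u-u_{\rm lin}=e^tQ_{[0,T]}(v,v)\in E_T^{s+a}.
$$

**Proof of (c).** Let $u_1,u_2$ be two solutions in the stated class with the same data. Let $v_j\in X^{s,b'}$ extend $e^{-t}u_j$. Suppose that $u_1=u_2$ up to time $t_0\ge0$. Take $I=[t_0,t_1]\subset[0,T]$ so short that
$$
C|I|^{2(b'-b)}\|v_1+v_2\|_{X^{s,b'}}\le\tfrac12 .
$$
Let $z\in X^{s,b'}$ be any function equal to $v_1-v_2$ on $U\times I$. On $U\times(0,t_1)$, the functions $v_1-v_2$ and $Q_I(z,v_1+v_2)$ solve the same forced linear equation with zero data. By linear uniqueness they agree there.

Thus $Q_I(z,v_1+v_2)$ is another extension of $(v_1-v_2)|_{U\times I}$. By (16), its norm is at most half that of $z$. The infimum of the norms of all such extensions is therefore zero, so $v_1=v_2$ on $U\times I$. The admissible length of $I$ does not depend on $t_0$, so finitely many steps cover $[0,T]$. $\square$

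**The case $s=0$.** Parts (a) and (c) also hold at $s=0$. Only the proof of (8) needs a change. Take $a=\theta=0$, and separate the two regions at $\min(n,|\xi|)=\langle N\rangle^{-1}$.

In Region 1 we now have $M\gtrsim N^3$, so $|\xi|\lesssim M^{1/3}$. The argument goes through with $\frac13$ in place of $\frac{1+3a}4$.

In Region 2 we must integrate the bound $|\xi|N^{5\varepsilon-1}$ from (12). Where $n<\langle N\rangle^{-1}$, it is $O(\langle\xi\rangle^{5\varepsilon})$ on a set of measure $O(\langle\xi\rangle^{-1})$. Where $|\xi|<\langle N\rangle^{-1}$, it is $O(\langle\xi_1\rangle^{5\varepsilon-2})$. Both contributions are bounded if $5\varepsilon<1$.
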